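\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Kazdan-Warner and Pohozaev-Schoen identities]{The equivalence of Kazdan-Warner and Pohozaev-Schoen type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and \O rsted proved a Kazdan-Warner identity for every conformally variational natural scalar invariant. They extended it to manifolds with boundary when the weight is not the critical value $-n$. We show that in dimensions $n\geq 3$ an arbitrary natural scalar satisfies the Kazdan-Warner identity if and only if it satisfies a Pohozaev-Schoen identity with a local boundary term. No condition on the weight, and no variational structure, is assumed. In particular the critical Q-curvature satisfies such an identity, although no polynomial boundary term exists for it. The equivalence fails for surfaces. We also prove a converse to the theorem of Gover and \O rsted: an invariant of weight at least $-3n$ that satisfies the Kazdan-Warner identity is conformally variational. Some bound is needed, since in every dimension $n\geq2$ there is a natural conserved symmetric 2-tensor whose trace is not conformally variational.
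\end{abstract}
\maketitle

\section{Introduction}

This article determines how two families of integral identities in conformal geometry are related, and how far they force a variational structure.

The first family originates in the obstruction of Kazdan and Warner \cite{KW} to prescribing curvature on the sphere. In the form given by Bourguignon and Ezin \cite{BE}, it says that $V=\Sc$ satisfies
\begin{equation}\label{kw}
\int_M \cL_XV\,dv_g=0
\end{equation}
whenever $X$ is a conformal vector field on a closed Riemannian manifold $(M^n,g)$. The second begins with Pohozaev \cite{Po} and Schoen \cite{Sc}, and allows a boundary. For $n\geq3$ Schoen's identity is
\begin{equation}\label{ps}
\int_M\cL_XV\,dv_g=-n\int_{\partial M}\mathring B(X,\nu)\,d\sigma_g ,
\end{equation}
where $V=\Sc$, $\nu$ is the outward unit normal, and $\mathring B$ is the trace-free part of the multiple $B$ of the Einstein tensor with trace $V$.

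A general theory was given by Gover and \O rsted \cite{GO}. Building on \cite{Bo,DR}, they proved \eqref{kw} for all conformally variational natural scalars \cite[Theorem 2.14]{GO}. They proved \eqref{ps} whenever $V$ is the trace of a conserved (that is, divergence-free) symmetric tensor $B$, and they constructed such a $B$ for every conformally variational $V$ of weight different from $-n$ \cite[Theorem 3.1, Corollary 3.3]{GO}. For later developments see \cite{AF,BLF,CLY}.

The excluded weight is that of the critical Q-curvature, the Pfaffian, and the renormalised volume coefficient $v_{n/2}$. There, boundary identities are known in special geometries. Gursky \cite{Gu} treats the Q-curvature of conformally flat 4-manifolds, and Cruz-Bl\'azquez and DelaTorre \cite{CD} treat the 4-dimensional hemisphere with $X$ tangent to the boundary. For the Pfaffian of a general metric, Case \cite{Ca} found a divergence identity with a conformally invariant error term. He showed that in dimension four this term is not the divergence of a natural trace-free symmetric tensor.

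Two of the problems raised in the introduction of \cite{GO} are therefore only partly solved. Does \eqref{kw} always extend to manifolds with boundary? And exactly which invariants satisfy \eqref{kw}?

Our main result, Theorem \ref{main}, settles the first. \emph{For $n\geq3$, a natural scalar satisfies \eqref{kw} on all closed manifolds if and only if, on all compact manifolds, $\int_M\cL_XV\,dv_g$ is determined by the germ of $(g,X)$ along $\partial M$. In that case it is the boundary integral of a universal local expression, provided $X$ has no zero on $\partial M$.} Interior zeros are unrestricted. They are the main difficulty, because at the critical weight they contribute residues. We compute these and show that they can be read off at the boundary, from the eigenvalues of the adjoint tractor of $X$. The resulting boundary term is not linear in $X$. Theorem \ref{weyl} is a linear counterpart: it gives \eqref{ps} itself at the critical weight, for all $X$, when the Weyl tensor has no zero on $\partial M$.

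The second problem is answered by Theorem \ref{converse} for all weights $\ell\geq-3n$. In this range \eqref{kw} holds \emph{only} for conformally variational invariants.

Section \ref{exs} works out the case of Q-curvature and tests the hypotheses. The boundary term cannot in general be polynomial (Proposition \ref{nopoly}). Theorem \ref{main} is false for $n=2$ (Proposition \ref{surf}), so the failure of Schoen's identity on surfaces is not shared by the critical invariants of higher dimensions. Finally, Theorem \ref{converse} is false without a bound on the weight (Theorem \ref{nonvar}). We do not claim that $-3n$ is the best bound, and we consider only Riemannian signature.

\section{The Helmholtz operator and closed manifolds}

Manifolds are oriented and of dimension $n\geq2$, and $\Delta=\nabla^a\nabla_a$. A \emph{natural tensor} is a linear combination of contractions of products of the metric, its inverse, the volume form, and covariant derivatives $\nabla^{j_1}R,\dots,\nabla^{j_k}R$ of the curvature. Such a term has \emph{degree} $\sum(j_i+2)$. A natural scalar of degree $d$ has \emph{weight} $\ell=-d$, meaning that $V(c^2g)=c^\ell V(g)$ for constants $c>0$.

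\begin{definition}
A natural scalar $V$ has the \emph{Kazdan-Warner property} if \eqref{kw} holds for every conformal vector field on every closed Riemannian $n$-manifold.
\end{definition}

Rescaling $g$ by constants shows that this property passes to the components of $V$ of each weight.

\subsection{Conformal variations}
Define natural differential operators $L=L_g$ and $H=H_g$ by
\[
(Lu)\,dv_g=\frac{d}{dt}\Big|_{t=0}(V\,dv)(e^{2tu}g),\qquad H=L-L^* .
\]
We call $H$ the \emph{Helmholtz operator} of $V$. The invariant $V$ is \emph{conformally variational} if the 1-form $u\mapsto\int uV\,dv$ is exact on every conformal class of every closed manifold. The exterior derivative of this form is $(u,v)\mapsto\int vHu\,dv$, and a conformal class is an affine space. So $V$ is conformally variational exactly when $H=0$ for all metrics; compare \cite{BG}.

Let $X$ be a conformal vector field, and write $\cL_Xg=2\rho g$, so that $\rho=\frac1n\div X$. Replacing $g$ by $e^{2u}g$ replaces $\rho$ by $\rho+Xu$. On the set $\{X\neq0\}$ the metric
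\[
\bar g=|X|_g^{-2}g
\]
depends only on $X$ and the conformal class, and so $X$ is Killing for $\bar g$. We also have
\begin{equation}\label{parts}
(\cL_XV)\,dv=d(V\iota_Xdv)-n\rho V\,dv .
\end{equation}

Naturality of $V\,dv$ under the flow of $X$ gives $L\rho=\div(VX)$. Repeated integration by parts gives a natural bilinear differential operator $\Gamma$, with values in $(n-1)$-forms, such that $(aLb-bL^*a)\,dv=d\Gamma(a,b)$. The variation of $\rho V\,dv$ in the direction $u$ is $(V\,Xu+\rho Lu)\,dv$. Using $\Gamma$ on the second term, and then $L^*\rho=\div(VX)-H\rho$, we obtain
\begin{equation}\label{basic}
\begin{gathered}
\frac{d}{dt}\Big|_{t=0}(\rho V\,dv)(e^{2tu}g)=d\theta_g(u)-u\,(H\rho)\,dv,\\
\theta_g(u):=uV\iota_Xdv+\Gamma(\rho,u).
\end{gathered}
\end{equation}
This is a pointwise form of Bourguignon's argument \cite{Bo}, and an instance of the standard formula relating symmetries, conservation laws and the Helmholtz operator; see \cite[\S2]{AP2}.

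\begin{proposition}\label{local}
If $V$ has the Kazdan-Warner property, then
\begin{equation}\label{hyp}
H_g\rho=0
\end{equation}
for every conformal vector field on every Riemannian $n$-manifold. Moreover $H_g=0$ whenever $g$ has a nowhere vanishing Killing field.
\end{proposition}

\begin{proof}
On a closed manifold $\int\rho V\,dv$ vanishes throughout the conformal class, by \eqref{parts}. Integrating \eqref{basic} with $u$ arbitrary gives \eqref{hyp}.

In general, near a point where $X\neq0$, choose coordinates with $X=\partial_1$. The components of $\bar g$ are independent of $x^1$. Extend the germ of $\bar g$ to a $\partial_1$-invariant metric on a torus, and the germ of $|X|_g^2$ to a positive function there. This realises the germ of $(g,X)$ on a closed manifold. So \eqref{hyp} holds on $\{X\neq0\}$, and hence on its closure. Off that closure $\rho$ vanishes identically.

If $X$ is Killing for $g$, then \eqref{hyp} for the metric $g_t=e^{2tu}g$ reads $H_{g_t}(tXu)=0$. Divide by $t$ and let $t\to0$, to get $H_g(Xu)=0$. Where $X\neq0$, every function is locally of the form $Xu$.
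\end{proof}

\subsection{A converse to the Kazdan-Warner identity}
Metrics with a Killing field are rare, but there are enough of them to detect natural tensors of moderate degree. The count at the end of the next proof is modelled on the work of Anderson and Pohjanpelto \cite{AP1} on translation invariant polynomial equations.

\begin{lemma}\label{detect}
A natural tensor of degree $d<3n$ that vanishes for all metrics with a nowhere vanishing Killing field vanishes for all metrics.
\end{lemma}

\begin{proof}
Use oriented coordinates in which $g=\delta+h$ with $h=O(|x|^2)$, and let $h_j$ be the Taylor term of $h$ of order $j$. A component of the tensor at the origin is a polynomial $T(h_2,h_3,\dots)$, homogeneous of degree $d$ when $h_j$ is given degree $j$. Suppose $T\neq0$, and let $T_0$ be its nonzero homogeneous part of lowest ordinary degree. Then $T_0$ has two properties.

First, $T_0(h)=0$ if $\partial_eh=0$ for some $e\in\R^n\setminus\{0\}$, because then $T(th)=0$ for all $t$.

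Second, $T_0(h+\cL_q\delta)=T_0(h)$ for every homogeneous cubic vector field $q$. Indeed the map $x\mapsto x+tq(x)$ has the identity as its derivative at $0$, and it pulls $\delta+th$ back to $\delta+t(h+\cL_q\delta)+O(t^2)$. So $T$ takes the same value on these two metrics, and we compare the lowest powers of $t$.

Given $e\neq0$ and $h_2$, the tensor $s=\partial_eh_2$ has linear coefficients. It equals $\cL_Y\delta$ for the quadratic vector field with $2\partial_i\partial_jY_k=\partial_is_{jk}+\partial_js_{ik}-\partial_ks_{ij}$. Choose a cubic $q$ with $\partial_eq=-Y$. Then $\partial_e(h_2+\cL_q\delta)=0$. The two properties now show that
\begin{equation}\label{vanish}
T_0(h)=0\quad\text{if }\partial_eh_j=0\text{ for all }j\geq3,
\end{equation}
with $h_2$ arbitrary.

For each $j\geq3$, expand $h_j$ in a basis of tensors of the form $\xi(x)^jS$, with $\xi$ a linear form and $S$ constant. Since $d<3n$, any monomial of $T_0$ involves at most $n-1$ of the resulting coordinates. Set all the others to zero, leaving $h_2$ free. The surviving forms $\xi$ annihilate a common vector $e\neq0$. By \eqref{vanish}, $T_0$ vanishes on this coordinate subspace, so the monomial has coefficient zero. Hence $T_0=0$, a contradiction.
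\end{proof}

\begin{theorem}\label{converse}
Let $n\geq2$. A natural scalar of weight $\ell\geq-3n$ has the Kazdan-Warner property if and only if it is conformally variational.
\end{theorem}

\begin{proof}
The ``if'' statement is \cite[Theorem 2.14]{GO}. For the converse write $H=\sum_kT_k^{a_1\cdots a_k}\nabla_{a_1}\cdots\nabla_{a_k}$, where $T_k$ is a symmetric natural tensor of degree $-\ell-k$. Proposition \ref{local} and Lemma \ref{detect} give $T_k=0$ for $k\geq1$. So $H$ is multiplication by a function. It is also skew-adjoint, and hence zero.
\end{proof}

\section{Manifolds with boundary and residues}

Until Theorem \ref{main} we assume that $V$ has weight $\ell$ and satisfies \eqref{hyp} for all $(g,X)$.

If $\ell\neq-n$, take $u=1$ in \eqref{basic}. This gives $(n+\ell)\rho V\,dv=d\theta_g(1)$, and so
\begin{equation}\label{noncrit}
(\cL_XV)\,dv=d\cJ,\qquad \cJ=V\iota_Xdv-\frac{n}{n+\ell}\,\theta_g(1).
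\end{equation}

From now on let $\ell=-n$. For $g_1=e^{2u}g_0$ put
\[
\Theta(g_0,g_1)=\int_0^1\theta_{e^{2tu}g_0}(u)\,dt .
\]
This is a local expression, linear in $X$, which vanishes on any open set where $g_0=g_1$. By \eqref{basic},
\begin{equation}\label{trans}
d\Theta(g_0,g_1)=(\rho V\,dv)(g_1)-(\rho V\,dv)(g_0).
\end{equation}
In particular $(\rho V\,dv)(g)=d\Theta(\bar g,g)$ on $\{X\neq0\}$. As in Bott's residue formula \cite{Bott}, it remains to study the zeros of $X$.

\subsection{Residues}
Let $p$ be an isolated zero of $X$, and let $U$ be a compact smooth domain with $p$ in its interior and containing no other zero. Define
\[
\Res_p=\int_U(\rho V\,dv)(g)-\int_{\partial U}\Theta(\bar g,g).
\]
By Stokes' theorem this does not depend on $U$.

\begin{lemma}\label{res}
The number $\Res_p$ depends only on the germs at $p$ of $X$ and of the oriented conformal structure. There is a symmetric polynomial $\varphi$ in $n$ variables, depending only on $V$ and zero for odd $n$, with the following property. If $X=(\lambda+A)x$ on Euclidean $\R^n$, where $\lambda\neq0$ and $A$ is skew with eigenvalues $ia_1,\dots,ia_n$, then
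\[
\Res_0=\frac{\lambda\,|S^{n-1}|}{|\det(\lambda+A)|}\;\varphi(\lambda^2+a_1^2,\dots,\lambda^2+a_n^2).
\]
\end{lemma}

\begin{proof}
Given $g'$ conformal to $g$, choose a conformal metric $g''$ equal to $g'$ near $p$ and to $g$ near $\partial U$. Computing on a small domain shows that $g'$ and $g''$ give the same residue. Integrating \eqref{trans} over $U$ shows that $g''$ and $g$ do too.

Fix a smooth radial function $w_0$ on $\R^n$ with $w_0(y)=-\log|y|$ for $|y|\geq\frac12$. Then $\chi=1+y\cdot\nabla w_0$ is supported in $|y|\leq\frac12$. For an invertible matrix $C$ put
\begin{equation}\label{F}
g_C=e^{2w_0(Cx)}\delta,\qquad F(C)=|\det C|\int_{\R^n}\chi(Cx)\,(V\,dv)(g_C).
\end{equation}
Since $\ell=-n$, the form $(V\,dv)(e^{2w}\delta)$ is $dx$ times a constant coefficient polynomial in the derivatives of $w$ of positive order, with $n$ derivatives in each term. The substitution $y=Cx$ therefore shows that $F$ is a homogeneous polynomial of degree $n$ in $C$.

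We have $F(O_1CO_2)=F(C)$ for $O_1\in O(n)$ and $O_2\in SO(n)$, because $w_0$ is radial and $V$ is natural. So on diagonal matrices $F$ is symmetric, and even in each entry. By the singular value decomposition,
\[
F(C)=|S^{n-1}|\,\varphi(\mu_1,\dots,\mu_n),
\]
where $\varphi$ is a symmetric polynomial and the $\mu_j$ are the eigenvalues of $C^TC$. For odd $n$, the relation $F(-C)=F(C)$ forces $\varphi=0$.

Now take $C=\lambda+A$, so that $C^TC=\lambda^2-A^2$. Compute the residue with the metric $g_C$ and the domain $U=\{|Cx|\leq1\}$. Near $\partial U$ we have $g_C=\bar g$, so the boundary term vanishes. Since $w_0$ is radial and $A$ is skew, the function $\rho$ of $g_C$ is $\lambda\chi(Cx)$. Hence $\Res_0=\lambda F(C)/|\det C|$.
\end{proof}

\subsection{Invariant metrics}
Let $n\geq3$, and let $X$ be conformal on a manifold $N$ without boundary. A zero of $X$ is \emph{inessential} if $X$ is Killing for some conformal metric near it, and \emph{essential} otherwise. Write $E$ for the set of essential zeros. We use the following theorem of Frances \cite[Theorem 1.2]{Fr}: \emph{on a smooth Riemannian manifold of dimension at least three, every essential zero of a conformal vector field has a conformally flat neighbourhood.}

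By Liouville's theorem, the germ of $X$ at $p\in E$ is then the germ of a conformal field on the round sphere. If that field has a second zero, use an oriented stereographic chart that sends $p$ to $0$ and the second zero to $\infty$. Thus there are two models:
\begin{itemize}
\item[(I)] $X=(\lambda+A)x$ on $\R^n$ and $p=0$, with $A$ skew and, since $p$ is essential, $\lambda\neq0$;
\item[(II)] $X$ is a conformal field on $S^n$ whose only zero is $p$.
\end{itemize}
In particular each point of $E$ is an isolated zero. Since $E$ is closed, it meets each compact set in finitely many points.

\begin{lemma}\label{gauge}
Let $\Omega\subset N$ be a compact smooth domain with $\partial\Omega\cap E=\emptyset$. On a neighbourhood of $\Omega\setminus E$ there is a conformal metric $\hat g$ for which $X$ is Killing, and which equals $\bar g$ near $E$. Its germ along $\partial\Omega$ can be chosen using only the germ of $(g,X)$ there. If $X$ has no zero on $\partial\Omega$, that germ can be taken to be $\bar g$.
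\end{lemma}

\begin{proof}
Near an inessential zero $q$, choose a conformal metric $g_q$ for which $X$ is Killing. The flow preserves the $g_q$-distance from $q$. So there is a function $0\leq\psi_q\leq1$, equal to $1$ near $q$ and with arbitrarily small support, such that $X\psi_q=0$. This support misses $E$.

The inessential zeros in $\Omega$ form a compact set. Cover those on $\partial\Omega$ by the interiors of finitely many sets $\{\psi_q=1\}$. Cover the remaining ones by finitely many more, with supports disjoint from $\partial\Omega$. Then
\[
\hat g=\sum_q\psi_q\,g_q+\Big(\prod_q(1-\psi_q)\Big)\bar g
\]
has all the stated properties.
\end{proof}

Remove small balls about the points of $E\cap\Omega$ and integrate \eqref{trans}. This gives
\begin{equation}\label{withres}
\int_\Omega\rho V\,dv_g=\int_{\partial\Omega}\Theta(\hat g,g)+\sum_{p\in E\cap\Omega}\Res_p .
\end{equation}

\subsection{The boundary identity}
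We now express the last sum as a flux. Let $P$ be the Schouten tensor, and put $A^a{}_b=\nabla_bX^a-\rho\delta^a_b$ and $Z_a=\nabla_a\rho+P_{ab}X^b$. In an orthonormal frame form the matrix
\[
K=\begin{pmatrix}-\rho&-Z^T&0\\ X&A&Z\\ 0&-X^T&\rho\end{pmatrix}\in\mathfrak{so}(n+1,1).
\]
This is the usual adjoint tractor of $X$; see \cite{Cap}. A constant rescaling of $g$ conjugates $K$ by a diagonal matrix. Under $g\mapsto e^{2u}g$, at a point where $u=0$ and $\nabla u=\Upsilon$, the entries $\rho$, $A$ and $Z$ increase respectively by
\[
\Upsilon^TX,\qquad X\Upsilon^T-\Upsilon X^T,\qquad (\rho-A+\Upsilon^TX)\Upsilon-\tfrac12|\Upsilon|^2X .
\]
This is conjugation by the exponential of the matrix of the same shape with $Z=\Upsilon$ and $\rho,X,A$ zero. Thus the eigenvalues of $K$ depend only on $X$ and the conformal class. Consequently they are constant along the orbits of $X$.

Suppose that $n$ is even. Every conformal field on $S^n$ then has a zero, so every element of $\mathfrak{so}(n+1,1)$ is conjugate to a block upper triangular one. Its eigenvalues may therefore be listed as $\lambda,-\lambda,ia_1,\dots,ia_n$, with $\lambda\geq0$ and the $a_j$ real. Define
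\[
\Phi=\varphi(\lambda^2+a_1^2,\dots,\lambda^2+a_n^2).
\]
The number $\lambda$ is the largest real part of an eigenvalue, so it is continuous in $K$. The polynomial $\prod(z-ia_j)=\det(z-K)/(z^2-\lambda^2)$ is then continuous in $K$ as well. Hence $\Phi$ is a continuous function on $N$, constant along the orbits of $X$. For odd $n$ put $\Phi=0$.

\begin{lemma}\label{flux}
In the setting of Lemma \ref{gauge},
\[
\sum_{p\in E\cap\Omega}\Res_p=\int_{\partial\Omega}\Phi\,\iota_Xdv_{\hat g}.
\]
\end{lemma}

\begin{proof}
The local flow preserves the measure $\Phi\,dv_{\hat g}$, so $\int(X\psi)\Phi\,dv_{\hat g}=0$ for all test functions $\psi$. Let $\psi$ approximate a characteristic function. It follows that the continuous form $\Phi\,\iota_Xdv_{\hat g}$ has integral zero over the boundary of any compact smooth domain on which $\hat g$ is defined. The same holds for $\bar g$. It is thus enough to show that
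\[
\Res_p=\int_{\partial U}\Phi\,\iota_Xdv_{\bar g}
\]
in the two models, for one domain $U$ about $p$.

In model (I), the eigenvalues of $K$ at the origin are $\pm\lambda$ and those of $A$. Every orbit has the origin in its closure, so $\Phi$ is constant, and equals the value of $\varphi$ in Lemma \ref{res}. Take $U=\{|(\lambda+A)x|\leq1\}$. Along $\partial U$ we have $\bar g=\delta$, whence
\[
\int_{\partial U}\iota_Xdv_{\bar g}=n\lambda\operatorname{vol}(U)=\frac{\lambda\,|S^{n-1}|}{|\det(\lambda+A)|}.
\]
The claim follows from Lemma \ref{res}.

In model (II), $X$ has no zero on the closure of $S^n\setminus U$, so the flux is zero. Stokes' theorem on the same domain gives $\Res_p=\int_{S^n}\rho V\,dv$. We may compute this with the round metric. Then $V$ is constant and $\rho$ is a divergence, so the residue is zero too.
\end{proof}

Combining \eqref{parts}, \eqref{withres} and Lemma \ref{flux}, we reach
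\begin{equation}\label{general}
\int_\Omega\cL_XV\,dv_g=\int_{\partial\Omega}\big(V\iota_Xdv_g-n\,\Theta(\hat g,g)-n\,\Phi\,\iota_Xdv_{\hat g}\big).
\end{equation}

By a \emph{local current} we mean an $(n-1)$-form $\cJ(g,X)$ on $\{X\neq0\}$ that is a universal continuous function of finite jets of $g$ and $X$, and is equivariant under orientation preserving diffeomorphisms. We now drop the standing assumptions on $V$ and collect the results.

\begin{theorem}\label{main}
Let $n\geq3$, and let $V$ be any natural scalar invariant. The following are equivalent.
\begin{itemize}
\item[(a)] $V$ has the Kazdan-Warner property.
\item[(b)] $H_g(\div X)=0$ for every conformal vector field $X$ on every Riemannian $n$-manifold.
\item[(c)] There is a local current $\cJ$ such that
\[
\int_M\cL_XV\,dv_g=\int_{\partial M}\cJ(g,X)
\]
for every compact $(M^n,g)$ and every conformal vector field $X$ with no zero on $\partial M$.
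\item[(d)] For compact $(M^n,g)$ and arbitrary conformal $X$, the integral $\int_M\cL_XV\,dv_g$ depends only on the oriented isomorphism class of the germ of $(M,g,X)$ along $\partial M$.
\end{itemize}
These hold for every conformally variational $V$. For weight $\ell\neq-n$ one may take the current \eqref{noncrit}, with no restriction on $X$. For weight $-n$ one may take
\begin{equation}\label{current}
\cJ=V\iota_Xdv_g-n\,\Theta\big(|X|^{-2}g,\,g\big)-n\,\Phi\,|X|^{-n}\iota_Xdv_g .
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{local} shows that (a) implies (b). If $V$ is conformally variational then (b) holds because $H=0$. Each of (c) and (d) implies (a): take $\partial M=\emptyset$, and for (d) compare $X$ with the zero field.

Assume (b). By scaling, it holds for each weight component of $V$. Components with $\ell\neq-n$ satisfy (c) and (d) by \eqref{noncrit}, so let $\ell=-n$. Let $N$ be the interior of $M$, and obtain $\Omega$ from $M$ by removing a collar. As $E$ is countable, there are arbitrarily thin collars with $\partial\Omega\cap E=\emptyset$.

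If $X$ has no zero on $\partial M$, then for thin collars \eqref{general} holds with $\hat g=\bar g$ near $\partial\Omega$. Letting the collar shrink gives (c), with the current \eqref{current}.

For (d), suppose that two triples $(M,g,X)$ agree near their boundaries. Remove the same thin collar from both, and choose the same germ $\hat g$ along $\partial\Omega$. The integrals over the collars agree, and the integrals over the two domains $\Omega$ agree by \eqref{general}.
\end{proof}

\begin{remark}\label{freedom}
The identity in (c) also holds if we assume only that $H_g=0$ for the metrics of the given conformal class. Other metrics entered only through the models (I) and (II). If an essential zero exists, the class is flat near it, and then $H$ vanishes for all conformally flat metrics by locality. So for $n\geq3$ the case $\partial M=\emptyset$ recovers \cite[Theorem 2.14]{GO} also for a single conformal class.

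We may also replace $\Theta(\hat g,g)$ by any other natural local primitive of $(\rho V\,dv)(g)$ that is defined whenever $X$ is Killing for $\hat g$, and vanishes on open sets where $g=\hat g$. The proofs, and the function $\Phi$, are unchanged.
\end{remark}

\subsection{A conserved tensor of critical weight}
Let $n\geq4$, and let $V$ be conformally variational of weight $-n$. For $g_1=e^{2u}g_0$ consider the usual Polyakov type Lagrangian
\[
\Lambda(g_0,g_1)=\int_0^1u\,(V\,dv)(e^{2tu}g_0)\,dt .
\]
Vary $u$ by a compactly supported function $\omega$, keeping $g_0$ fixed. Since $L=L^*$, the variation of $\int\Lambda$ is
\begin{equation}\label{prim}
\int\omega\int_0^1\frac{d}{dt}\big(t\,(V\,dv)(e^{2tu}g_0)\big)dt=\int\omega\,(V\,dv)(g_1).
\end{equation}

We use a device familiar from the theory of anomaly actions, and take a conformally invariant reference metric. Where the Weyl tensor $W$ is nonzero, $g_W=|W|_g\,g$ is such a metric. On that set define a symmetric tensor $B$ by requiring that $\int\Lambda(g_W,g)$ have variation $\frac12\int\langle B,h\rangle dv_g$ under compactly supported variations $h$ of $g$. Thus $B$ is a universal polynomial in natural tensors, $|W|^{-2}$ and $\log|W|$. It is conserved by diffeomorphism invariance, and $\tr B=V$ by \eqref{prim}.

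The tensor $B$ is undefined where $W=0$, so \cite[Theorem 3.1]{GO} does not apply to it. Nevertheless the zeros of $W$ contribute nothing.

\begin{theorem}\label{weyl}
Let $V$ and $B$ be as above. Let $(M^n,g)$ be compact and connected, with nonempty boundary on which $W$ has no zero. Then \eqref{ps} holds for every conformal vector field $X$.
\end{theorem}

\begin{proof}
Remove a thin collar on whose closure $W\neq0$. This leaves a connected domain $\Omega$, with $\partial\Omega\cap E=\emptyset$ because $W$ vanishes near $E$. Take $\hat g$ from Lemma \ref{gauge}, and let $f=|W|^2_{\hat g}$, extended by zero across $E$. Then $f$ is smooth and $Xf=0$. Fix $0<\epsilon<\min_{\partial\Omega}f$.

We claim that $E$ is empty. Otherwise let $G$ be a component of $\Omega\cap\{f<\epsilon\}$ that meets $E$. Orbits in $G$ cannot reach $\partial\Omega$, so $X$ is complete on $G$. Its flow preserves no conformal metric there. Ferrand's theorem \cite{Fe} states that the conformal group of a connected Riemannian manifold preserves a conformal metric, unless the manifold is conformal to $S^n$ or $\R^n$. Hence $f=0$ on $G$. But $f=\epsilon$ on the nonempty frontier of $G$, a contradiction.

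Choose a smooth function $0\leq\beta\leq1$ with $\beta=1$ near $0$ and $\beta=0$ on $[\epsilon,\infty)$. Put $g_0=\beta(f)\hat g+(1-\beta(f))g_W$ on $\Omega$, and $g_0=g_W$ on the collar. This is a smooth conformal metric on $M$ for which $X$ is Killing.

Let $\psi$ be compactly supported in the interior of $M$ and equal to $1$ near $\Omega$. Put $k=d\psi\otimes X^\flat+X^\flat\otimes d\psi$, which is supported in the collar. Writing $g_W'$ for the linearisation of $g\mapsto g_W$, we have
\[
\cL_{\psi X}(g_0,g)=(0,\,2\psi\rho g)+(g_W'(k),\,k).
\]
The integral $\int_M\Lambda(g_0,g)$ is unchanged when both metrics are pulled back by the flow of $\psi X$. By \eqref{prim} and the definition of $B$, this means that
\[
\int_M\big(\psi\rho V+B(X,\nabla\psi)\big)dv_g=0 .
\]
On the other hand $\nabla^a\big((1-\psi)B_{ab}X^b\big)=(1-\psi)\rho V-B(X,\nabla\psi)$. Integrating and adding gives $\int_M\rho V\,dv_g=\int_{\partial M}B(X,\nu)\,d\sigma_g$. With \eqref{parts}, this is \eqref{ps}.
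\end{proof}

\section{Examples and Applications}\label{exs}

For even $n\geq4$, Theorems \ref{main} and \ref{weyl} apply to the critical Q-curvature, to $v_{n/2}$ and to the Pfaffian. They extend the identities for these on closed manifolds in \cite{DR,GHL,GO}. Theorem \ref{converse} gives negative results. For example, the symmetric functions $\sigma_k(P)$ with $3\leq k\leq n$ are not conformally variational \cite{BG}, so each of them violates \eqref{kw} on some closed $n$-manifold.

\subsection{The critical Q-curvature}
Let $n=2m$, and normalise Branson's $Q$ \cite{Br} so that $(Q\,dv)(e^{2w}\delta)=(-\Delta)^mw\,dx$. Then \eqref{F} reads
\[
F(C)=\int\chi\,\big(-|C^T\partial_y|^2\big)^mw_0\,dy .
\]
Since $\chi$ and $w_0$ are radial, the operator may be averaged over $O(n)$. So $F(C)$ is $F(I)$ times the mean of $|C^T\xi|^n$ over the unit sphere.

On radial functions, with $s=\log|y|$, we have $|y|^n(-\Delta)^m=\prod_{j=0}^{m-1}(4j^2-\partial_s^2)$. Also $\partial_s^2w_0=\partial_s\chi$, and $\chi$ runs from $1$ to $0$. Thus $-\int\chi\,\partial_s\chi\,ds=\frac12$, while $\int\chi\,\partial_s^{2k+1}\chi\,ds=0$ for $k\geq1$. We conclude that
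\begin{equation}\label{phiQ}
\varphi(\mu)=\frac{2^{n-3}\,((m-1)!)^2}{|S^{n-1}|}\int_{S^{n-1}}\Big(\sum_j\mu_j\xi_j^2\Big)^md\xi .
\end{equation}
In particular the residue at a zero of type (I) is never zero, so the last term of \eqref{current} cannot be omitted.

In dimension four the whole identity is short. Put $u=\log|X|_g$, so that $\rho=Xu$. Take all derivatives and curvatures below with respect to $\bar g$, and let $T=2\Ric-\frac23\Sc\,\bar g$. Then $e^{4u}Q_g=Q_{\bar g}+\Delta^2u+\div(T\nabla u)$. Since $X$ is Killing for $\bar g$, the vector field
\[
Y=\rho\,(\nabla\Delta u+T\nabla u)-(\Delta u)\nabla\rho
+\Big(uQ_{\bar g}+\tfrac12(\Delta u)^2-\tfrac12T(\nabla u,\nabla u)\Big)X
\]
has divergence $\rho\,e^{4u}Q_g$. The same formula works for any invariant metric in place of $\bar g$, so Remark \ref{freedom} and \eqref{phiQ} give the following.

\begin{proposition}
Let $X$ be a conformal vector field on a compact $(M^4,g)$, with no zero on $\partial M$. Write the eigenvalues of $K$ as $\pm\lambda,\pm ia_1,\pm ia_2$, and put $\mu_j=\lambda^2+a_j^2$ and $\Phi=\frac23(\mu_1^2+\mu_1\mu_2+\mu_2^2)$. Then
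\[
\int_M\cL_XQ_g\,dv_g=\int_{\partial M}Q_g\,\iota_Xdv_g-4\int_{\partial M}\iota_{Y+\Phi X}\,dv_{\bar g}.
\]
\end{proposition}

As a check, take the Euler field on the flat unit ball. Then $\bar g$ is the cylinder metric, $Y=-2X$ and $\Phi=2$, so both sides vanish.

\subsection{Polynomial boundary terms}
Both of our critical boundary terms contain a logarithm, as one might expect from the type B anomalies of \cite{DS}. Some departure from polynomial expressions is unavoidable.

\begin{proposition}\label{nopoly}
For even $n\geq4$ and $V=Q$, the current in Theorem \ref{main}(c) cannot be polynomial in natural tensors and the covariant derivatives of $X$. In particular $Q$ is not the trace of a natural conserved symmetric 2-tensor.
\end{proposition}

\begin{proof}
Suppose that $\cJ$ is such a current. The integral $\int_M\cL_XQ\,dv$ is unchanged by constant rescalings of $g$. So we may discard all terms of $\cJ$ except those with $\cJ(c^2g,X)=\cJ(g,X)$.

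Let $g_0$ be a $\partial_1$-invariant metric on $T^n=\R^n/\mathbb Z^n$. On $M=[0,1]\times T^{n-1}$ take $g=e^{2\tau x^1}g_0$ and $X=\partial_1$, with $\tau\neq0$. Translation in $x^1$ is a homothety preserving $X$. So the two boundary integrals cancel, and $\cL_XQ=-n\tau Q$. Hence $\int_MQ\,dv_g=0$. Letting $\tau\to0$, we find that $g_0$ has total Q-curvature zero.

By Graham and Hirachi \cite{GH}, the gradient of the total Q-curvature is a nonzero multiple of $\Delta^{n/2-2}(\Delta P_{ab}-\nabla_a\nabla_bP^c{}_c)$, up to terms at least quadratic in curvature. The tensor $h=\cos(2\pi x^2)\,dx^3dx^4$ is trace-free, divergence-free and $\partial_1$-invariant. At the flat metric, the linearised gradient applied to $h$ is therefore a nonzero multiple of $\Delta^{n/2}h$, and so of $h$. Thus $\delta+th$ has nonzero total Q-curvature for small $t\neq0$, a contradiction.

The last statement follows because \eqref{ps} would supply a polynomial current.
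\end{proof}

\subsection{Surfaces}
Lemma \ref{res} is valid for $n=2$, but there the matrix $K$ is not available. Nothing can replace it.

\begin{proposition}\label{surf}
For $n=2$ the Gauss curvature $\kappa$ satisfies conditions (a) and (b) of Theorem \ref{main}, but neither (c) nor (d).
\end{proposition}

\begin{proof}
Condition (a) is proved in \cite{BE}, and (b) follows from Proposition \ref{local}.

On the Riemann sphere minus $0$, let $X$ generate the flow $\dot z=(z^2-1)/2z$. Its zeros are $\pm1$ and $\infty$. In the coordinates $z^2-1$ near $\pm1$, and $(z^2-1)^{-1/2}$ near $\infty$, it is $\lambda$ times the Euler field, with $\lambda=1,1,-\frac12$ respectively. By Lemma \ref{res} and \eqref{phiQ}, each residue is $\pi\lambda$.

Near $0$ use a coordinate $w$ with $w^2=-\log(1-z^2)$. Then $\dot w=-1/(2w)$, so the rotation $w\mapsto iw$ carries $X$ to $-X$. Let $M$ be the complement of a small disc $\{|w|<\epsilon\}$, with a conformal metric $g$ equal to $|dw|^2$ near $\partial M$. The triples $(M,g,X)$ and $(M,g,-X)$ have isomorphic germs along $\partial M$, and $X$ has no zero there.

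The integral $\int_{\partial M}\Theta(\bar g,g)$ is odd in $X$, so this isomorphism forces it to vanish. Also $\kappa=0$ on $\partial M$. Therefore
\[
\int_M\cL_X\kappa\,dv_g=-2\sum_p\Res_p=-3\pi ,
\]
whereas $-X$ gives $3\pi$. This contradicts both (c) and (d).
\end{proof}

\subsection{Conserved tensors that are not gradients}
A problem going back to Takens \cite{Ta} asks whether every natural conserved symmetric 2-tensor is an Euler-Lagrange expression. Anderson and Pohjanpelto \cite{AP2} proved this for tensors depending on at most three derivatives of the metric. The general case is discussed as an open problem in \cite{DP}, and an affirmative answer is argued informally in \cite{De}. The following example shows that the answer is negative. It is obtained by pulling back a primitive of the Marsden-Weinstein 2-form, introduced in \cite{MW} for curves in $\R^3$, along a map whose components are curvature invariants.

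\begin{theorem}\label{nonvar}
For each $n\geq2$ there is a natural conserved symmetric 2-tensor $B$, independent of orientation, whose trace $V$ has weight $-(2n^2+6n+2)$ and is not conformally variational, even in the standard conformal class of $S^n$. Thus $V$ satisfies \eqref{kw} and \eqref{ps}, but $B$ is not the gradient of any functional.
\end{theorem}

\begin{proof}
Put $f_j=\Delta^{j-1}\Sc$ for $1\leq j\leq n+1$, and define $f_0$ by $df_1\wedge\dots\wedge df_n=f_0\,dv$. Write $f_j'(h)$ for the linearisation of $f_j$ in the metric. On a closed manifold set
\[
\alpha(h)=\int_Mf_0\sum_{j=1}^{n+1}(-1)^{j-1}f_j'(h)\;df_1\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_{n+1}.
\]
Integration by parts gives $\alpha(h)=\frac12\int\langle B,h\rangle dv$ for a natural symmetric tensor $B$. The orientation enters twice, so $B$ does not depend on it. Its trace satisfies $\alpha(2ug)=\int uV\,dv$, and has degree $(n^2+2n)+(n+1)(n+2)+n=2n^2+6n+2$.

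If $h=\cL_Yg$ for a vector field $Y$, then $f_j'(h)=Yf_j$. The sum is then $\iota_Y(df_1\wedge\dots\wedge df_{n+1})$, which vanishes on an $n$-manifold. Hence $B$ is conserved, and \eqref{kw} and \eqref{ps} follow from \cite[Theorem 3.1]{GO}.

It remains to show that $H\neq0$. Along the family $e^{2(su+tv)}g$, regard the $f_j$ as functions on $\R^2\times M$. Then $\alpha$ is the fibre integral of $f_0\,df_1\wedge\dots\wedge df_{n+1}$. So, up to sign, $d\alpha$ is the fibre integral of $df_0\wedge\dots\wedge df_{n+1}$. With $D_ju=f_j'(2ug)$, this says that
\[
\int_MvHu\,dv_g=\sum_{0\leq i<j\leq n+1}\pm\int_M(D_iu\,D_jv-D_ju\,D_iv)\bigwedge_{k\neq i,j}df_k .
\]
For $j\geq1$ the operator $D_j$ has order $2j$ and leading part $-2(n-1)\Delta^j$. The operator $D_0$ has order at most $2n+1$, with leading part $u\mapsto *(df_1\wedge\dots\wedge df_{n-1}\wedge dD_nu)$. Its symbol of that order is nonzero wherever $f_0\neq0$. Only the pair $(0,n+1)$ reaches order $4n+3$, so
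\[
H=\pm\big(D_{n+1}^*f_0D_0-D_0^*f_0D_{n+1}\big)+(\text{order}\leq4n+2).
\]
The orders of $D_0$ and $D_{n+1}$ have opposite parity, so the two leading symbols add. Thus $H\neq0$ wherever $f_0\neq0$.

Finally take $g=e^{2tw}\delta$ near the origin, with $w=\sum_{j=1}^n(x^j)^{2j+1}$. For $1\leq j\leq n$ we have
\[
df_j(0)=-2(n-1)(2j+1)!\,t\,dx^j+O(t^2).
\]
So $f_0(0)\neq0$ for small $t\neq0$. This germ occurs in the standard conformal class of the sphere.
\end{proof}

\end{document}
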